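\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mtheorem}{Main Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}

\title[The Galvin property without Dodd soundness]{The Galvin property under the Ultrapower Axiom without Dodd soundness}
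\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhamou and Goldberg proved that if the Ultrapower Axiom (UA) holds and every irreducible ultrafilter is Dodd sound, then the $\kappa$-complete ultrafilters over $\kappa$ with the Galvin property are exactly the iterated sums of $p$-points. We settle whether UA alone suffices. We isolate a large cardinal notion, wideness, lying between $\mu$-measurability and $(\kappa+2)$-strongness. Below the least wide cardinal, the characterization follows from UA alone. From one wide cardinal we construct a model of UA and GCH with an irreducible Galvin ultrafilter that is not a $p$-point. Thus UA together with a failure of the characterization is equiconsistent with a wide cardinal.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the following property of ultrafilters.

\begin{definition}
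Let $W$ be a nonprincipal $\kappa$-complete ultrafilter over a measurable cardinal $\kappa$. Then $W$ has the \emph{Galvin property} if for every sequence $\langle X_\xi\rangle_{\xi<2^\kappa}$ of members of $W$, some $I\subseteq 2^\kappa$ of size $\kappa$ satisfies $\bigcap_{\xi\in I}X_\xi\in W$.
\end{definition}

Normal ultrafilters have this property by a theorem of Galvin \cite{BHM}, and Benhamou \cite{Ben} extended this to all iterated sums of $p$-points. Benhamou and Goldberg proved a converse.

\begin{theorem}[Benhamou--Goldberg \cite{BG}]\label{thm:BG}
Suppose that UA holds and that all irreducible ultrafilters are Dodd sound. Then every $\kappa$-complete ultrafilter over $\kappa$ with the Galvin property is an iterated sum of $p$-points.
\end{theorem}

Gitik \cite{Git} showed that the conclusion is not a theorem of ZFC. Later work has treated supercompactness measures \cite{BW} and versions of the property in the absence of GCH \cite{GH}. The natural strengthening of Theorem \ref{thm:BG} would assume only UA, and the open problems of \cite{BG} include whether the soundness hypothesis is redundant. We show that this strengthening is not provable, and we find the exact large cardinal at which it breaks down.

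For $j\colon V\to M$ with critical point $\kappa$ and $a<j(\kappa)$, write $D(j,a)=\{X\subseteq\kappa\mid a\in j(X)\}$.

\begin{definition}
A cardinal $\kappa$ is \emph{wide} if there is an extender embedding $j\colon V\to M$ with critical point $\kappa$ such that ${}^\kappa M\subseteq M$ and $D(j,a)\in M$ for every $a<((2^\kappa)^+)^M$.
\end{definition}

Every $(\kappa+2)$-strong cardinal is wide. Requiring only $D(j,\kappa)\in M$ gives Mitchell's $\mu$-measurable cardinals.

\begin{mtheorem}\label{main:A}
If a wide cardinal is consistent, then so is ZFC $+$ GCH $+$ UA together with the existence of a $\kappa$-complete ultrafilter $W$ over a measurable cardinal $\kappa$ such that:
\begin{enumerate}
\item $W$ has the Galvin property;
\item $W$ is irreducible, extends the club filter, and is not a $p$-point.
\end{enumerate}
In particular, $W$ is not an iterated sum of $p$-points.
\end{mtheorem}

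\begin{mtheorem}[UA]\label{main:B}
If no cardinal $\leq\kappa$ is wide, then every $\kappa$-complete ultrafilter over $\kappa$ is an iterated sum of $p$-points. So below the least wide cardinal, Theorem \ref{thm:BG} holds without the soundness hypothesis.
\end{mtheorem}

\begin{corollary}
The following are equiconsistent over ZFC:
\begin{enumerate}
\item There is a wide cardinal.
\item UA holds, and for some $\kappa$ there is a $\kappa$-complete ultrafilter over $\kappa$ which has the Galvin property and is not an iterated sum of $p$-points.
\end{enumerate}
\end{corollary}

The Galvin ultrafilters are exactly those that are not Tukey-top \cite{BD}. Hence the description of the Tukey-top ultrafilters in \cite{BG} does not follow from UA either. Main Theorem \ref{main:B} continues Goldberg's analysis of ultrafilters below a $\mu$-measurable cardinal \cite[\S5.3]{Gol}.

Here is the idea behind Main Theorem \ref{main:A}. In the core model we take an extender $F$ witnessing that $\kappa$ is wide, and the normal measure $U$ of Mitchell order zero. We force so that any lift of $U$ must supply a club subject to generically chosen constraints. No such club exists, so $U$ is destroyed. We then add one such club to $j_F(\kappa)$. This lifts the two-step iteration by $F$ and $j_F(U)$, and since the club codes the generators of $F$, the lift is the ultrapower by an ultrafilter $W$. The main point is that the constraints are rigid enough to classify all countably complete ultrafilters of the extension, from which UA follows.

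The use of nonstationary supports and fusion over the core model to control lifts is due to Friedman and Magidor \cite{FM}. The closest precedents for our construction are those of Ben-Neria and Kaplan \cite{BK} and of Kaplan \cite{Kap}, which preserve UA by lifting ground model ultrapowers canonically. We must in addition create a new irreducible ultrafilter. The proof that $W$ has the Galvin property adapts the arguments of Galvin and Benhamou.

The paper is arranged as follows:
\begin{itemize}
\item In \S2 we state the results that we quote.
\item In \S3 we prove Main Theorem \ref{main:B}.
\item In \S4 we prepare the ground model.
\item In \S5 we define the forcing and prove its fusion and lifting properties.
\item In \S6 we construct $W$ and prove (1) and (2) of Main Theorem \ref{main:A}.
\item In \S7 we prove UA in the extension.
\item In \S8 we list some questions.
\end{itemize}

\subsection{Notation}
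All ultrafilters are countably complete. For an ultrafilter or extender $E$, its embedding is $j_E\colon V\to M_E$. An \emph{ultrapower embedding} is always one given by an ultrafilter. An embedding $k\colon M\to N$ is \emph{internal} if it is definable over $M$ from parameters. An \emph{initial segment} of a closed set of ordinals $c$ is a set $c\cap(\gamma+1)$ with $\gamma\in c$. We write $t\sqsubseteq c$ when $t$ is an initial segment of $c$. In forcing, $q\leq p$ means that $q$ is stronger.

\section{Preliminaries}

UA states that for any ultrapower embeddings $j_0,j_1$ of $V$ there are internal ultrapower embeddings $k_0,k_1$ of their targets, into a common model, with $k_0\circ j_0=k_1\circ j_1$. We write $D\leq_{RF}W$ if $j_W=k\circ j_D$ for an internal $k$. A nonprincipal $W$ is \emph{irreducible} if every $D\leq_{RF}W$ is principal or Rudin--Keisler equivalent to $W$.

A \emph{$p$-point over $\kappa$} is a nonprincipal $\kappa$-complete ultrafilter $D$ over $\kappa$ in which any $\kappa$ sets have a pseudo-intersection. Equivalently, the ordinals $j_D(f)(\kappa)$, for $f\colon\kappa\to\kappa$, are cofinal in $j_D(\kappa)$; it is enough that one of them is at least $[\id]_D$ \cite{Kan}. An ultrafilter $W$ over $\kappa$ is an \emph{iterated sum of $p$-points} if $j_W$ is a finite composition of internal ultrapowers, each by a $p$-point over the current image of $\kappa$. For nonprincipal $W$, this says that $W$ is Rudin--Keisler equivalent to an $n$-fold sum of $p$-points in the sense of \cite{BG}.

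\begin{fact}[{\cite[Chapters 3 and 5]{Gol}}]\label{fact:UA}\leavevmode
\begin{enumerate}
\item If $k,k'\colon M\to N$ are elementary embeddings of inner models and $k$ is internal, then $k(\alpha)\leq k'(\alpha)$ for all ordinals $\alpha$.
\item Under UA, every ultrapower embedding is a finite composition of internal ultrapowers by irreducible ultrafilters.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:factor}
Let $Z$ be an ultrafilter over $I$, and let $j_Z=k\circ i$, where $i\colon V\to N$ is elementary and $k$ is internal. Then $k$ is the ultrapower by an ultrafilter of $N$ over $i(I)$, and $i$ is an ultrapower embedding.
\end{lemma}
\begin{proof}
Let $Y\in N$ be derived from $k$ using $[\id]_Z$. Then $k=j_Y^N$. Given $z\in N$, write $k(z)=[f]_Z$. The function $i(f)$ takes the value $z$ on a set in $Y$. So every element of $N$ is definable from $Y$ and a member of the range of $i$.
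\end{proof}

\begin{lemma}\label{lem:hull}
Let $j\colon V\to M$ have critical point $\kappa$, and let $\kappa\leq a<((2^\kappa)^+)^M$. Then the hull $H_a=\{j(f)(a)\mid f\colon\kappa\to V\}$ includes $a+1$. Consequently $D(j,a)$ is a $p$-point, and it determines both $a$ and the function $X\mapsto j(X)\cap(a+1)$ on $P(\kappa)$.
\end{lemma}
\begin{proof}
We have $\kappa\in H_a$, since $\kappa$ is the largest $M$-inaccessible $\leq a$. Hence $X=j(X)\cap\kappa\in H_a$ for all $X\subseteq\kappa$. As $H_a\prec M$ contains a surjection from $P(\kappa)$ onto $a+1$, it includes $a+1$. So the factor map from $M_{D(j,a)}$ to $M$ is the identity on $a+1$, and the rest follows.
\end{proof}

We use the core model for nonoverlapping extenders, and identify extenders that give the same embedding. For the following standard facts see \cite[Chapter 8]{Zem}. Item (3) is due to Jensen; see also \cite{Sch}.

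\begin{fact}\label{fact:K}
Suppose there is no inner model with a strong cardinal. Let $K$ be the core model, and let $\EE$ be the class of total extenders on its sequence.
\begin{enumerate}
\item $K$ satisfies GCH and $V=K$, and is unchanged by set forcing.
\item In $K$, the members of $\EE$ with critical point $\mu$ are well-ordered by the Mitchell order $\lhd$, and the set of them belongs to $V_\nu$ for every measurable $\nu>\mu$. If $E$ is one of them, then the members of $j_E(\EE)$ with critical point $\leq\mu$ are the members of $\EE$ with smaller critical point, together with those $E'\lhd E$ in $\EE$ with critical point $\mu$.
\item Every elementary embedding of $K$ into an inner model is the map of a linear iteration $\langle M_m,j_{lm},E_m\rangle$ of $M_0=K$, where $E_m\in j_{0m}(\EE)$ and the critical points $\mu_m=\crit(E_m)$ are strictly increasing.
\end{enumerate}
\end{fact}

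If the target in (3) contains every $\omega$-sequence of ordinals, then the iteration is finite. Otherwise the countable set $\{\mu_m\mid m<\omega\}$ would belong to $M_\omega$, hence to the range of some $j_{m\omega}$. This would put the critical point of $j_{m\omega}$ in its range.

\section{Below a wide cardinal}

\begin{proposition}[UA]\label{prop:small}
Suppose no cardinal $\leq\kappa$ is wide. Then every irreducible $Z$ with $\mu=\crit(j_Z)\leq\kappa$ is Rudin--Keisler equivalent to a $p$-point over $\mu$.
\end{proposition}
\begin{proof}
Take a counterexample $Z$ with $\mu$ least, and write $j=j_Z$ and $M=M_Z$. Then ${}^\mu M\subseteq M$.

We first show that in $M$, every ultrafilter $D'$ over a set of size at most $2^\mu$ contains a set of size at most $\mu$. Work in $M$ and factor $j_{D'}$ into irreducible ultrapowers. Let $i$ be an initial part of this factorization and let $\nu$ be the critical point of the next factor. By Lemma \ref{lem:factor}, that factor is Rudin--Keisler below an ultrafilter over $i(2^\mu)$. So $\nu\leq i(2^\mu)$, and then $\nu\leq i(\mu)$ by inaccessibility. In particular $\nu<i(j(\mu))$, so by the minimality of $\mu$ the factor is equivalent to a $p$-point over $\nu$. Hence $j_{D'}$ is generated by finitely many ordinals below $j_{D'}(\mu)$, as required.

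Since $\mu$ is not wide, there is a least $a<((2^\mu)^+)^M$ with $D=D(j,a)\notin M$. Let $e\colon M_D\to M$ be the factor map. By UA there are internal ultrapower embeddings $k\colon M_D\to N$ and $i\colon M\to N$ with $k\circ j_D=i\circ j$. Put $z=k([\id]_D)$. By Fact \ref{fact:UA}(1), $z\leq i(a)$.

Suppose $z=i(a)$. Then $k=i\circ e$. The map $e$ is the ultrapower by the $M_D$-ultrafilter derived from $e$ using $[\id]_Z$. This is also derived from $k$ using $i([\id]_Z)$, so it belongs to $M_D$. Thus $D\leq_{RF}Z$, and $Z$ is equivalent to $D$. But $D$ is a $p$-point by Lemma \ref{lem:hull}, a contradiction.

Suppose $z<i(a)$. Let $D'\in M$ be the ultrafilter over $a$ derived from $i$ using $z$, and take $I\in D'$ with $|I|\leq\mu$. For $X\subseteq\mu$,
\[
X\in D\iff z\in i(j(X))\iff\{x\in I\mid X\in D(j,x)\}\in D'.
\]
The sequence $\langle D(j,x)\rangle_{x\in I}$ is in $M$, by the minimality of $a$ and the closure of $M$. So $D\in M$, again a contradiction.
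\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:B}]
Let $W$ be a $\kappa$-complete ultrafilter over $\kappa$, and factor $j_W$ into irreducible ultrapowers. We show by induction that each initial part of the factorization is given by an iterated sum of $p$-points. The rearrangement is the one used in \cite{BG}.

Suppose an initial part has been written as $V=N_0\to\dots\to N_n$, where $i_{m,m+1}$ is the ultrapower by a $p$-point over $\kappa_m=i_{0m}(\kappa)$. By Lemma \ref{lem:factor} and Proposition \ref{prop:small}, the next factor is given by a $p$-point $D\in N_n$ over some $\nu\in[\kappa,\kappa_n]$. Let $m$ be least with $\nu\leq\kappa_m$. Since $N_n$ is closed under $\kappa_m$-sequences in $N_m$, $D$ is a $p$-point of $N_m$, and $k=j_D^{N_m}$ restricts to $j_D^{N_n}$. Therefore
\[
j_D^{N_n}\circ i_{0n}=k(i_{mn})\circ k\circ i_{0m}.
\]
If $\nu=\kappa_m$, this has the required form. Otherwise $\kappa_{m-1}<\nu<\kappa_m$, so $k$ fixes $\kappa_{m-1}$ and $\kappa_m$. The ordinals $k(i_{m-1,m}(f))(\kappa_{m-1})$ are then still cofinal in $\kappa_m$. So $k\circ i_{m-1,m}$ is the ultrapower by a single $p$-point over $\kappa_{m-1}$.
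\end{proof}

\section{In the core model}

In the first three lemmas we assume that there is no inner model with a strong cardinal. Ultrapowers by members of $\EE$ are formed in $K$. Recall that $a$ is a \emph{generator} of $E$ if it is not of the form $j_E(f)(s)$ with $s\in[a]^{<\omega}$.

\begin{definition}
An extender $E\in\EE$ with critical point $\mu$ is \emph{wide} if its generators below $(\mu^{++})^{M_E}$ have order type at least $(\mu^+)^K$.
\end{definition}

\begin{lemma}\label{lem:ISC}\leavevmode
\begin{enumerate}
\item If $i\colon K\to N$ has critical point $\mu$ and all its generators are below $(\mu^{++})^N$, then $i=j_E$ for some $E\in\EE$.
\item If $E\in\EE$ has critical point $\mu$ and $\mu<\gamma\leq(\mu^{++})^{M_E}$, then $E\res\gamma\in\EE$, and either $E\res\gamma=E$ or $E\res\gamma\lhd E$.
\item If such an $E$ is not wide, then all its generators are below $(\mu^{++})^{M_E}$.
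\end{enumerate}
\end{lemma}
\begin{proof}
For (1), a second critical point in the iteration giving $i$ would be a generator above $(\mu^{++})^N$. For (2), $E'=E\res\gamma$ is in $\EE$ by (1). We cannot have $E\lhd E'$, since this would give $j_E(\mu)<j_{E'}(\mu)$.

If (3) fails, then $E'=E\res(\mu^{++})^{M_E}$ belongs to $M_E$ and has at most $\mu$ generators there. So $M_E$ computes $|j_{E'}(\mu)|\leq\mu^+$. But $j_{E'}(\mu)\geq(\mu^{++})^{M_E}$.
\end{proof}

\begin{lemma}\label{lem:lower}
If there is a wide cardinal, then $\EE$ contains a wide extender.
\end{lemma}
\begin{proof}
Let $j\colon V\to M$ witness that $\kappa$ is wide, and let $E$ be the first extender of the iteration giving $j\res K$. Suppose $E$ is not wide. Then it has at most $\kappa$ generators, all below $(\kappa^{++})^{K^M}\leq((2^\kappa)^+)^M$. Since ${}^\kappa M\subseteq M$, they are bounded by some $a<((2^\kappa)^+)^M$. By Lemma \ref{lem:hull}, $M$ can compute $E$ from $D(j,a)$.

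The ultrapower $\Ult(K^M,E)$ is well-founded, as it embeds into $j(K^M)$. By Lemma \ref{lem:ISC}(1) in $M$, we get $E\in j(\EE)$. But by Fact \ref{fact:K}(2), every member of $j(\EE)$ with critical point $\kappa$ is $\lhd E$.
\end{proof}

\begin{lemma}\label{lem:F}
Assume $V=K$, and let $F\in\EE$ be wide with the least possible critical point $\kappa$. Put $\delta=(\kappa^{++})^{M_F}$ and $\lambda=j_F(\kappa)$.
\begin{enumerate}
\item Among the members of $\EE$ with critical point $\kappa$, $F$ is the $\lhd$-largest and is the only wide one.
\item If $E\in\EE$ has critical point $\mu\leq\kappa$, then every element of $M_E$ has the form $j_E(h)(a)$ with $\dom h=\mu$ and $a<(\mu^{++})^{M_E}$.
\item $\cf(\delta)=|\lambda|=\kappa^+$, ${}^\kappa M_F\subseteq M_F$, and $D(j_F,z)\in M_F$ for all $z<\lambda$.
\end{enumerate}
In particular, $\kappa$ is a wide cardinal.
\end{lemma}
\begin{proof}
If some $E$ on $\kappa$ were $\lhd$-above a wide extender on $\kappa$, then $M_E$ would have a wide extender with critical point below $j_E(\kappa)$. This contradicts minimality, and (1) follows. The restriction of $F$ to the supremum of its first $\kappa^+$ generators is wide, so it equals $F$. With Lemma \ref{lem:ISC}(3), this gives (2).

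So the generators of $F$ have order type $\kappa^+$. By Lemma \ref{lem:hull}, $M_F$ is the increasing union of the hulls $H_\gamma$, where $\gamma$ ranges over the generators. Each $a<\delta$ lies in some $H_\gamma$, and then $a+1\subseteq H_\gamma$, so the next generator exceeds $a$. Thus $\cf(\delta)=|\delta|=\kappa^+$, and $|\lambda|=\kappa^+$ by GCH. Each $H_\gamma$ is closed under $\kappa$-sequences, hence so is $M_F$. Finally, if $z\in H_\gamma$, then $D(j_F,z)$ is derived from $F\res(\gamma+1)\in M_F$.
\end{proof}

\subsection{The ground model}
Start with a model of ZFC with a wide cardinal. By passing to a transitive model of least height if necessary, assume that it contains no transitive set model of this theory. It then has no inner model with a strong cardinal, because a strong cardinal is an inaccessible limit of wide cardinals. Lemmas \ref{lem:lower} and \ref{lem:F} give $F$ and $\kappa$ in its core model $K$. Since $\kappa$ is wide in $K$, there is no inaccessible of $K$ above $\kappa$.

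\emph{From now on $V$ is this core model, and $\kappa,F,\delta,\lambda$ are as in Lemma \ref{lem:F}.} We say that $E\in\EE$ has \emph{order zero} if it is $\lhd$-least on its critical point $\mu$. Equivalently, $\mu$ is not measurable in $M_E$. Such an $E$ is a normal measure, by Lemma \ref{lem:ISC}(2). Let $U$ be the measure of order zero on $\kappa$. Note that $U\neq F$.

A \emph{finite iteration} is an iteration $i=j_{0n}\colon V\to M_n$ as in Fact \ref{fact:K}(3), with $n<\omega$. Every element of $M_n$ has the form $i(h)(z)$ with $\dom h=\kappa$. Put $\kappa_m=j_{0m}(\kappa)$, and call $m<n$ a \emph{top stage} if $\mu_m=\kappa_m$. At all other stages, $\mu_m<\kappa_m=\kappa_{m+1}$. The next lemma describes the skies of $i$.

\begin{lemma}\label{lem:sky}
Let $i=j_{0n}$ be a finite iteration.
\begin{enumerate}
\item If $l$ is a top stage, then $\sup\{i(f)(\mu_l)\mid f\colon\kappa\to\kappa\}=\kappa_{l+1}$.
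\item If $z\in i(C)$ for every club $C\subseteq\kappa$, then $z=\mu_l$ for some top stage $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:F}(2), each ordinal below $\kappa_{l+1}$ is below $j_{l,l+1}(f')(\mu_l)$ for some $f'\colon\kappa_l\to\kappa_l$ in $M_l$. Write $f'=j_{0l}(h)(z)$ and put $f(\eta)=\sup_{x<\eta}h(x)(\eta)$. Then $j_{0l}(f)$ eventually dominates $f'$. Since $j_{l+1,n}$ fixes $\mu_l$ and maps $\kappa_{l+1}$ into itself, (1) follows.

In (2) we have $\kappa\leq z<\kappa_n$, so $\kappa_l\leq z<\kappa_{l+1}$ for a top stage $l$. As $z$ is closed under every $i(f)$, (1) gives $z=\mu_l$.
\end{proof}

\section{Forcing admissible clubs}

Let $\Lambda=\{\alpha<\kappa\mid\alpha=\beth_\alpha\}$. Let $R$ be the set of members of $\Lambda$ of cofinality $\omega$, and let $S$ be the set of nonmeasurable inaccessibles below $\kappa$.

Call $X\subseteq\Lambda$ \emph{thin} if there is an injective regressive function $r$ on $X$. By G\"odel pairing, a diagonal union of thin sets is thin. In particular, a union of $\chi$ thin sets lying above $\chi$ is thin. For inaccessible $\beta\leq\kappa$, put
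\[
C(r,\beta)=\{\gamma\in\Lambda\cap\beta\mid\text{no }\alpha\in X\cap\beta\text{ satisfies }r(\alpha)<\gamma\leq\alpha\}.
\]
This is a club in $\beta$ disjoint from $X$.

\begin{lemma}\label{lem:thin}
Let $i\colon V\to M$ be a finite iteration.
\begin{enumerate}
\item Every $\zeta\in i(R)$ belongs to $i(X)$ for some thin $X$.
\item If $X\subseteq S$ is thin and $\rho'\in M$ is regressive on $i(X)$, then $\rho'\leq i(\rho)$ pointwise for some regressive $\rho$ on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first one extender $E\in\EE$, with critical point $\mu$. Below, $a$ is as in Lemma \ref{lem:F}(2), so it is smaller than every member of $j_E(\Lambda)$ above $\mu$.

(1) Let $X'=j_E(h)(a)$ be thin in $M_E$, with each $h(x)$ thin. Let $X$ be the union of $X'\cap\mu$ with the diagonal union of the $h(x)$. Then $X$ is thin and $X'\subseteq j_E(X)\cup\{\mu\}$. Apply this backwards along the iteration, starting with $\{\zeta\}$. Since $\zeta$ is singular in $M$, it is not one of the critical points.

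(2) By induction it suffices to treat $i=j_E$. Write $\rho'=j_E(h)(a)$ with each $h(x)$ regressive on $X$. Fix a club $C\subseteq\mu$ disjoint from $X$. For $\beta\in X$ we have $\beta\neq\mu$, so $\bar\beta=\sup(C\cap\beta)<\beta$. Choose $\rho(\beta)<\beta$ above $h(x)(\beta)$ for all $x<\min(\mu,|\bar\beta|^{++})$, and also above $\rho'(\beta)$ if $\beta<\mu$. This works, since $\mu\in j_E(C)\setminus j_E(X)$.
\end{proof}

\begin{definition}
We define $\PP_\theta$ by recursion on $\theta\leq\kappa$. A generic filter will choose a family $A_\alpha\subseteq P(\alpha)$ for each $\alpha\in R\cap\theta$. In the extension, a closed set of ordinals $t$ with a largest element below $\theta$ is \emph{admissible} if:
\begin{itemize}
\item no limit point of $t$ is inaccessible in $V$;
\item $t\cap\alpha\in A_\alpha$ for every limit point $\alpha\in R$ of $t$.
\end{itemize}
A \emph{term} of height $\gamma$ is a pair $x=(\gamma,\dot t)$, where $\dot t$ is a $\PP_{\gamma+1}$-name for a subset of $\gamma+1$. We write $\gamma=\hgt x$ and otherwise identify $x$ with $\dot t$. A condition $p$ \emph{accepts} $x$ if $p\res(\gamma+1)$ forces that $x$ is admissible with largest element $\gamma$.

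A condition in $\PP_\theta$ is a function $p$ whose domain is a thin subset of $(R\cup S)\cap\theta$, such that for each $\alpha\in\dom p$ we have $p\res\alpha\in\PP_\alpha$ and:
\begin{enumerate}
\item if $\alpha\in R$, then $p(\alpha)$ is a $\PP_\alpha$-name for a subset of $P(\alpha)$, whose value will be $A_\alpha$;
\item if $\alpha\in S$, then $p(\alpha)$ is a term of height below $\alpha$ accepted by $p\res\alpha$.
\end{enumerate}
We put $q\leq p$ if $\dom q\supseteq\dom p$ and, for each $\alpha\in\dom p$, $q\res\alpha$ forces $p(\alpha)=q(\alpha)$ if $\alpha\in R$, and $p(\alpha)\sqsubseteq q(\alpha)$ if $\alpha\in S$. Let $\PP=\PP_\kappa$.
\end{definition}

Names are always taken of least possible rank. Thus, when $\eta<\alpha\in\Lambda$, both $\PP_{\eta+1}$ and the set of terms of height $\eta$ belong to $V_\alpha$. Also $\PP_\alpha\subseteq V_{\alpha+1}$ for $\alpha\in\Lambda\cup\{\kappa\}$.

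If $s\in\PP_\eta$ extends $p\res\eta$, then $s\cup p\res[\eta,\theta)$ is a greatest lower bound of $s$ and $p$. So $\PP_\eta$ is a complete suborder of $\PP_\theta$. For a generic $G$ we write $G_\eta=G\cap\PP_\eta$. To \emph{raise} a term $x$ to $\gamma>\hgt x$ is to replace it by the term for $x\cup\{\gamma\}$. This preserves acceptance, so raising any of the terms of a condition gives a stronger condition.

Write $q\leq_\eta p$ if $q\leq p$ and $q\res(\eta+1)=p\res(\eta+1)$. We say that $q$ \emph{reduces} a dense open set $D\subseteq\PP_\theta$ \emph{to $\eta$} if densely many $s\leq q\res(\eta+1)$ in $\PP_{\eta+1}$ satisfy $s\cup q\res(\eta,\theta)\in D$. This property passes to extensions of $q$.

\begin{lemma}\label{lem:mix}
If $\eta<\theta$, $p\in\PP_\theta$ and $D$ is dense open, then some $q\leq_\eta p$ reduces $D$ to $\eta$.
\end{lemma}
\begin{proof}
Choose $p^u\leq p$ in $D$, for $u<\chi$, such that the conditions $s^u=p^u\res(\eta+1)$ form a maximal antichain below $p\res(\eta+1)$. Every member of $\Lambda$ above $\eta$ exceeds $\chi$, so $X=\bigcup_u\dom p^u\setminus(\eta+1)$ is thin.

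Let $q$ agree with $p$ up to $\eta$ and have domain $X$ above $\eta$. For $\alpha\in X\cap R$, let $s^u$ force $q(\alpha)=p^u(\alpha)$. For $\beta\in X\cap S$, pick $\gamma\in(\eta,\beta)$ above the heights of all the $p^u(\beta)$, and let $s^u$ force $q(\beta)=p^u(\beta)\cup\{\gamma\}$. Undefined values are read as $\emptyset$. By induction on the coordinates, $q$ is a condition, $q\leq_\eta p$, and $s^u\cup q\res(\eta,\theta)\leq p^u$.
\end{proof}

A decreasing sequence of conditions need not have a lower bound, because the union of its terms may be forbidden by some $A_\alpha$. The following bookkeeping avoids this.

\begin{definition}
Fix $\theta\leq\kappa$ and an inaccessible $\mu\leq\kappa$ with $\mu\notin S\cap\theta$. A \emph{$\mu$-run} in $\PP_\theta$ starts with any condition $p_0$. At stage $\xi<\mu$, given $p_\xi$, we choose $\eta_\xi<\mu$ and any $q_\xi\leq_{\eta_\xi}p_\xi$. Fix an injective regressive function $r_\xi$ on $X_\xi=\dom q_\xi$, and put $C_\xi=C(r_\xi,\mu)$.

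To obtain $p_{\xi+1}$, raise each $q_\xi(\beta)$ with $\beta\in X_\xi\cap S$ and $\beta>\eta_\xi$ to a point of $\bigcap_{\xi'\leq\xi}C(r_{\xi'},\beta)$. This point is taken above $\eta_\xi$ and $r_\xi(\beta)$, and also above $\mu$ if $\beta>\mu$.

We require the $\eta_\xi$ to be strictly increasing and continuous. At each limit $\ell<\mu$ we require that either $\eta_\ell\notin\Lambda$ or $\eta_\ell\in\bigcap_{\xi<\ell}C_\xi$. At limit stages, $p_\ell$ is given by the next lemma.
\end{definition}

\begin{lemma}\label{lem:run}
At each limit stage $\ell\leq\mu$ of a $\mu$-run there is a condition $p_\ell$ with $p_\ell\leq_{\eta_\xi}q_\xi$ for all $\xi<\ell$ and with the following property. Every $\alpha\in\dom p_\ell\setminus\bigcup_{\xi<\ell}X_\xi$ is above $\eta_\ell=\sup_{\xi<\ell}\eta_\xi$, and for some $\xi<\ell$ and $\beta\in X_\xi\cap S$ it satisfies
\begin{equation}\label{eq:new}
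\max\{r_\xi(\beta),\hgt p_{\xi+1}(\beta)\}<\alpha<\beta.
\end{equation}
In particular, $\dom p_\ell$ is disjoint from $\bigcap_{\xi<\ell}C_\xi$.
\end{lemma}
\begin{proof}
By induction, an ordinal that first appears in $X_\xi$ with $\xi>0$ is above $\eta_\xi\geq\xi$. So $X=\bigcup_{\xi<\ell}X_\xi$ is thin. The requirements on $\mu$ and on the run give $\eta_\ell\notin X$.

For $\beta\in X\cap S$ above $\eta_\ell$, let $\gamma_\beta$ be the supremum of the heights of the $q_\xi(\beta)$. Since $\ell<\beta$, we have $\gamma_\beta<\beta$. Moreover $\gamma_\beta\in C(r_\xi,\beta)$ for all $\xi<\ell$, so $\gamma_\beta\in\Lambda\setminus X$.

We check that $\gamma_\beta>\eta_\ell$. Certainly $\gamma_\beta\geq\eta_\ell$, and the inequality is strict if $\beta>\mu$ or $\eta_\ell\notin\Lambda$. In the remaining case, take $\xi$ with $\beta\in X_\xi$. Then $\eta_\ell\in C_\xi$ gives $\eta_\ell\leq r_\xi(\beta)<\gamma_\beta$. It follows that $\gamma_\beta$ is singular, since its cofinality is at most $\ell\leq\eta_\ell$.

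For fixed $\xi$, the set of $\gamma_\beta$ with $\beta\in X_\xi$ is thin: send each such ordinal to $r_\xi(\beta)$ for the least $\beta$ producing it. So the set $\Gamma$ of all $\gamma_\beta$ that lie in $R$ is thin.

Define $p_\ell$ on $X\cup\Gamma$. Below $\eta_\ell$, use the eventual value of the $q_\xi$. For $\alpha\in X\cap R$ above $\eta_\ell$, use the first value assigned. For $\alpha\in\Gamma$, use the name for $P(\alpha)$. For $\beta\in X\cap S$ above $\eta_\ell$, use the term for $\bigcup_\xi q_\xi(\beta)\cup\{\gamma_\beta\}$. Its only new limit point is $\gamma_\beta$, and the union has a $\PP_{\gamma_\beta}$-name, so the choice on $\Gamma$ ensures acceptance. Induction on the coordinates shows that $p_\ell$ is a condition below every $q_\xi$.

For the last assertion, \eqref{eq:new} gives $\alpha\notin C_\xi$ if $\beta<\mu$, and $\alpha>\mu$ if $\beta>\mu$.
\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
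Let $p\in\PP_\theta$.
\begin{enumerate}
\item For an infinite cardinal $\eta<\theta$ and any $\eta^{++}$ dense open sets, some $q\leq_\eta p$ reduces all of them to $\eta$.
\item Let $\mu\leq\theta$ be inaccessible with $\mu\notin S\cap\theta$, and let $\langle D_x\rangle_{x<\mu}$ be dense open sets. There are $q\leq p$ and a club $C\subseteq\mu$ such that $q$ reduces $D_x$ to $\eta$ whenever $\eta\in C$ and $x<\eta^{++}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use a $\kappa$-run of length $\eta^{++}$ with $\eta_\xi=\eta+\xi$, applying Lemma \ref{lem:mix} at each stage. No member of $\Lambda$ lies in $(\eta,\eta^{++}]$. For (2), use a $\mu$-run of length $\mu$ with $\eta_0\in\Lambda$ and $\eta_{\xi+1}\in\bigcap_{\xi'\leq\xi}C_{\xi'}$, applying (1) at each $\eta_\xi$. Take $q=p_\mu$ and $C=\{\eta_\xi\mid\xi<\mu\}$.
\end{proof}

Fix a $V$-generic $G\subseteq\PP$. Applying Lemma \ref{lem:fusion} to the sets of conditions deciding the values of a function, we obtain:
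\begin{itemize}
\item[(P1)] For infinite $\eta<\kappa$, every function $\eta\to V$ in $V[G]$ lies in $V[G_{\eta+1}]$. In particular, no $\omega$-sequences of ordinals are added.
\item[(P2)] For every $f\colon\kappa\to V$ in $V[G]$ there is $f'\in V$ with $f(\alpha)\in f'(\alpha)$ and $|f'(\alpha)|<\kappa$ for all $\alpha<\kappa$.
\end{itemize}

For inaccessible $\beta\leq\kappa$, let $T_\beta$ be the set of admissible sets with largest element below $\beta$, ordered by end-extension. Put $T=T_\kappa$. By (P1), each member of $T_\beta$ is the value of a term in $V_\beta$. So for $\beta\in S$, the forcing $\PP_{\beta+1}$ is equivalent to $\PP_\beta*\dot T_\beta$. It adds a club $g_\beta\subseteq\beta$ whose initial segments are admissible. For $\alpha\in R$ we have $V[G_{\alpha+1}]=V[G_\alpha]$.

\begin{lemma}\label{lem:GCH}
$\PP$ preserves cardinals and GCH.
\end{lemma}
\begin{proof}
It suffices to show that each infinite $V$-cardinal $\eta$ has at most $(\eta^+)^V$ subsets in $V[G]$. For $\eta>\kappa$ this follows from $|\PP|\leq\kappa^+$. Otherwise we use (P1). If $\eta<\kappa$ is not in $\Lambda$, then $V[G_{\eta+1}]$ is an extension by a forcing of size at most $\eta$.

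If $\eta\in\Lambda$ is singular, a subset of $\eta$ is determined by a $\cf(\eta)$-sequence of names in $V_\eta$ for its bounded parts. This sequence lies in $V[G_{\cf(\eta)+1}]$, an extension by a forcing of size less than $\eta$.

If $\eta$ is inaccessible, Lemma \ref{lem:fusion}(2) with $\theta=\mu=\eta$ shows that each subset of $\eta$ in $V[G_\eta]$ has a name included in $V_\eta$. The step at $\eta$, if any, has size $\eta$.
\end{proof}

Let $E\in\EE$ have critical point $\mu$. Then $j_E(\PP)_\mu=\PP_\mu$. The forcing $j_E(\PP)_{\mu+1}$ is equivalent to $\PP_\mu*\dot T_\mu$ if $E$ has order zero, and equals $\PP_\mu$ otherwise.

\begin{lemma}[Lifting]\label{lem:lift}
Let $h\supseteq G_\mu$ be $M_E$-generic for $j_E(\PP)_{\mu+1}$. Then $j_E[G]\cup h$ generates an $M_E$-generic filter on $j_E(\PP)$. If $E$ does not have order zero, then $j_E[G]$ alone generates such a filter.
\end{lemma}
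\begin{proof}
For $p\in\PP$ we have $j_E(p)\res(\mu+1)=p\res\mu$, since $\dom p$ is nonstationary in $\mu$. So the conditions $s\cup j_E(p)\res(\mu,j_E(\kappa))$, with $p\in G$, $s\in h$ and $s\leq p\res\mu$, form a base for the filter generated by $j_E[G]\cup h$.

Let $D=j_E(\langle D_x\rangle_{x<\mu})_a$ be dense open, where $a<(\mu^{++})^{M_E}$ and each $D_x$ is dense open. Since $\mu\notin S$, there are $q\in G$ and $C$ as in Lemma \ref{lem:fusion}(2). As $\mu\in j_E(C)$, the condition $j_E(q)$ reduces $D$ to $\mu$. Hence the filter meets $D$. For the last assertion take $h=G_\mu$, and note that $j_E(s)\leq s$ for $s\in G_\mu$.
\end{proof}

When $E$ does not have order zero, we call the resulting extension $j_E^*$ of $j_E$ its \emph{canonical lift}. It satisfies
\begin{equation}\label{eq:gen}
D(j_E,z)\text{ generates }D(j_E^*,z)\quad\text{for all }z<j_E(\mu).
\end{equation}
Indeed, if $z\in j_E^*(\dot X_G)$, then $j_E(p)\Vdash z\in j_E(\dot X)$ for some $p\in G$. The set $\{x\mid p\Vdash x\in\dot X\}$ is then a subset of $\dot X_G$ in $D(j_E,z)$.

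\section{An irreducible Galvin ultrafilter}

Put $G^F=j_F^*(G)$ and
\[
\TT=\{t\in j_F^*(T)\mid\min t=\kappa\},
\]
ordered by end-extension. Forcing with $\TT$ over $V[G]$ adds a club $b\subseteq\lambda$. Our final model is $V^*=V[G][b]$.

Let $\RR$ be the set of pairs $(p,x)$, where $p\in\PP$ and $x$ is a term of $M_F$ of height below $\lambda$, such that $j_F(p)$ accepts $x$ and forces $\min x=\kappa$. Put $(q,y)\leq(p,x)$ if $q\leq p$ and $j_F(q)\Vdash x\sqsubseteq y$. Since $j_F[G]$ generates $G^F$, the natural map from $\RR$ to $\PP*\dot\TT$ is a dense embedding.

A \emph{run in $\RR$} is a $\kappa$-run in $\PP$ that also carries terms. At stage $\xi$ we choose $(q_\xi,y_\xi)\leq(p_\xi,x_\xi)$, and obtain $x_{\xi+1}$ by raising $y_\xi$ to a point of $j_F(\bigcap_{\xi'\leq\xi}C_{\xi'})$. At a limit $\ell\leq\kappa$, let $\lambda_\ell=\sup_{\xi<\ell}\hgt y_\xi$, and let $x_\ell$ be the term for $\bigcup_{\xi<\ell}y_\xi\cup\{\lambda_\ell\}$.

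Since ${}^\kappa M_F\subseteq M_F$, we have $x_\ell\in M_F$, and $\lambda_\ell<\lambda$ is singular of cofinality $\cf(\ell)$ in $M_F$. So $(p_\ell,x_\ell)\in\RR$ if $\cf(\ell)>\omega$. If $\cf(\ell)=\omega$, then the only missing requirement is the one at $\lambda_\ell$, and Lemma \ref{lem:run} gives
\begin{equation}\label{eq:free}
\lambda_\ell\in j_F(R\setminus\dom p_\ell).
\end{equation}
In that case we first extend $p_\ell$ to meet this requirement.

\begin{lemma}\label{lem:dist}
$\TT$ adds no $\kappa$-sequences of ordinals to $V[G]$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:mix} holds for $\RR$: given $(p,x)$, $\eta<\kappa$ and a dense open $D$, there is $(q,y)\leq(p,x)$ with $q\leq_\eta p$ such that $(s\cup q\res(\eta,\kappa),y)\in D$ for densely many $s\leq q\res(\eta+1)$. To see this, mix the first coordinates as before. Mix the second coordinates in $M_F$ along the same antichain, which $j_F$ fixes, after raising them to a common height.

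Let $\dot f$ name a function from $\kappa$ to the ordinals. Below a given condition, build a run in $\RR$ of length $\kappa$ with $\eta_{\xi+1}\in\bigcap_{\xi'\leq\xi}C_{\xi'}$. At stage $\xi$, reduce the set of conditions deciding $\dot f(\xi)$ to $\eta_\xi$. At a limit $\ell$ of cofinality $\omega$, use \eqref{eq:free} and Lemma \ref{lem:thin}(1) to find a thin $X\subseteq R\setminus\dom p_\ell$ above $\eta_\ell$ with $\lambda_\ell\in j_F(X)$. Extend $p_\ell$ by the name for $P(\alpha)$ at each $\alpha\in X$. The image of this extension under $j_F$ accepts $x_\ell$, so the run continues.

The final condition $(p_\kappa,x_\kappa)$ forces that $\dot f$ can be computed from $G$.
\end{proof}

As $|\TT|=\kappa^+$, it follows that $V^*$ has the same cardinals as $V$ and satisfies GCH.

Suppose $i\colon V[G]\to N$ is elementary and every element of $N$ has the form $i(h)(z)$ with $\dom h=\kappa$. By Lemma \ref{lem:dist}, every dense open subset of $i(\TT)$ in $N$ includes $i(D)$ for some dense open $D\subseteq\TT$. So the image of the $\TT$-generic filter generates an $N$-generic filter, and \emph{$i$ extends uniquely to $V^*$}. This applies to every lift of a finite iteration, and we use the same name for the extension. In particular, canonical lifts are now embeddings of $V^*$, and \eqref{eq:gen} still holds.

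For $f\colon\kappa\to\kappa$ in $V$, let $\mathcal A_f$ be the set of $\sqsubseteq$-minimal $t\in T$ with $\max t\geq f(\min t)$. Let $b_f$ be the unique initial segment of $b$ in $j_F^*(\mathcal A_f)$.

\begin{lemma}\label{lem:code}
Every element of $M_F[G^F]$ has the form $j_F^*(h)(b_f)$ with $h\in V[G]$ and $f\in V$.
\end{lemma}
\begin{proof}
It is enough to represent each $a<\delta$. Given $t\in\TT$, Lemma \ref{lem:sky} provides $f$ with $\max t<j_F(f)(\kappa)$. The condition $t\cup\{j_F(f)(\kappa)+a\}$ forces $\max b_f=j_F(f)(\min b_f)+a$, and this defines $a$ from $b_f$ and $j_F(f)$.
\end{proof}

Let $j\colon V\to N$ be the two-step iteration by $F$ and $j_F(U)$. The club $b$ is generic for $j_F^*(T)$ over $N[G^F]$. By Lemma \ref{lem:lift} applied over $M_F$, the second step lifts to $M_F[G^F]$, with $b$ as the club at coordinate $\lambda$. Composing with $j_F^*$, we get a lift $j^*$ of $j$ to $V^*$, definable in $V^*$. Define
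\[
W=D(j^*,\lambda).
\]

\begin{proposition}\label{prop:W}
We have $j^*=j_W$. The ultrafilter $W$ is $\kappa$-complete, extends the club filter, is irreducible, and is not a $p$-point.
\end{proposition}
\begin{proof}
The hull of $\lambda$ and the range of $j^*$ contains $b$, and hence each $b_f$. By Lemma \ref{lem:code} it includes $\delta$. Since $j$ is generated by $\delta\cup\{\lambda\}$, we get $j^*=j_W$.

The second step has critical point $\lambda=j_F(\kappa)$. So $\lambda\in j^*(C)$ for every club $C\subseteq\kappa$, and $j^*(f)(\kappa)=j_F^*(f)(\kappa)<\lambda$ for every $f\colon\kappa\to\kappa$. Thus $W$ extends the club filter and is not a $p$-point.

Suppose $j_W=k\circ j_D$ with $k$ internal and $D$ nonprincipal. We may take $D$ over $\kappa$, so that $D=D(j^*,z)$ for $z=k([\id]_D)$. If $z<\lambda$, then $D$ is generated by $D(j_F,z)$, which belongs to $N$ by Lemma \ref{lem:F}(3). This gives $D\in M_W\subseteq M_D$, which is impossible. So $z\geq\lambda$. By Lemma \ref{lem:sky} there is $f$ with $z<j(f)(\lambda)$. Then $\lambda$ is the largest closure point of $j(f)$ that is at most $z$. Hence $\lambda$ is in the range of $k$, and $k$ is onto.
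\end{proof}

Say that $b$ \emph{meets} a set $Y\subseteq T$ if some initial segment of $b$ lies in $j_F^*(Y)$. That initial segment then also lies in $j^*(Y)$. For $B\subseteq S$, put
\[
[B,Y]=\{\beta\in B\mid g_\beta\text{ has an initial segment in }Y\}.
\]

\begin{lemma}\label{lem:base}
Every $X\in W$ includes a set $[B,Y]$ such that $B\in U$ and $b$ meets $Y$.
\end{lemma}
\begin{proof}
Write $X=\dot X_G$. By the construction of $j^*$, there are $p\in G$ and a term $x$ of $M_F$ with $x_{G^F}\sqsubseteq b$ such that $j(p)\cup\{(\lambda,x)\}$ is a condition forcing $\lambda\in j(\dot X)$. In $V$, for each term $y\in V_\kappa$, let $B_y$ be the set of $\beta\in S\setminus\dom p$ such that $p\cup\{(\beta,y)\}$ is a condition forcing $\beta\in\dot X$. Put $Y_0=\{y\mid B_y\in U\}$. By \L o\'s's theorem, $x\in j_F(Y_0)$. So $b$ meets $Y=\{y_G\mid y\in Y_0\}$.

By normality, $B=\{\beta\in S\mid\forall y\in Y_0\cap V_\beta\ (\beta\in B_y)\}$ is in $U$. Suppose $\beta\in B$ and $y_G\sqsubseteq g_\beta$ with $y\in Y_0$. Then $y\in V_\beta$, so $\beta\in B_y$ and $p\cup\{(\beta,y)\}\in G$. Hence $\beta\in X$.
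\end{proof}

\begin{theorem}\label{thm:galvin}
In $V^*$, $W$ has the Galvin property.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:base}, it suffices to consider sets $[B_\xi,Y_\xi]$, for $\xi<\kappa^+$, where $B_\xi\in U$ and $b$ meets $Y_\xi$. Say that $\xi$ and $\xi'$ \emph{agree below $\eta$} if $B_\xi\cap\eta=B_{\xi'}\cap\eta$ and $Y_\xi\cap P(\eta)=Y_{\xi'}\cap P(\eta)$. For each $\eta<\kappa$, this relation has fewer than $\kappa$ classes. So there is $\xi^*$ which, for every $\eta<\kappa$, agrees below $\eta$ with $\kappa^+$ indices.

Take $t\sqsubseteq b$ in $j_F^*(Y_{\xi^*})$. Take an increasing $f\colon\kappa\to\kappa$ with $f(\alpha)>\alpha$ for all $\alpha$ and $\max t<j_F(f)(\kappa)$. Choose distinct $\xi_\alpha$, for $\alpha<\kappa$, such that $\xi_\alpha$ agrees with $\xi^*$ below $f(\alpha)$. Let $Z$ be the set of $\beta\in B_{\xi^*}$ such that:
\begin{enumerate}
\item $\beta\in B_{\xi_\alpha}$ for all $\alpha<\beta$;
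\item $g_\beta$ has an initial segment in $Y_{\xi_\alpha}$ for all $\alpha<\min g_\beta$;
\item $g_\beta$ has an initial segment in $Y_{\xi^*}\cap P(f(\min g_\beta))$.
\end{enumerate}
By Lemma \ref{lem:dist} and (P2), there is a sequence $\langle B'_\alpha\rangle_{\alpha<\kappa}\in V$ of sets in $U$ with $B'_\alpha\subseteq B_{\xi_\alpha}$. So (1) holds on a set in $U\subseteq W$. The club at coordinate $\lambda$ is $b$, and $\min b=\kappa$, so (2) and (3) also hold on sets in $W$. Thus $Z\in W$.

Let $\beta\in Z$ and $\alpha<\kappa$. Then $\beta\in B_{\xi_\alpha}$, by (1) if $\alpha<\beta$ and by agreement if $\alpha\geq\beta$. Likewise $g_\beta$ has an initial segment in $Y_{\xi_\alpha}$, by (2) if $\alpha<\min g_\beta$ and by (3) and agreement otherwise. Hence $Z\subseteq\bigcap_{\alpha<\kappa}[B_{\xi_\alpha},Y_{\xi_\alpha}]$.
\end{proof}

\section{The Ultrapower Axiom in the extension}

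The next lemma is the purpose of the families $A_\alpha$. It says that any club which could be used to lift a measure of order zero must imitate $b$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $i\colon V\to M$ be a finite iteration such that $M$ contains all $\omega$-sequences of ordinals, and let $\nu\leq i(\kappa)$ be measurable in $M$. Let $i^*\colon V[G]\to M[H]$ be a lift of $i$ with $H\in V^*$. Let $c\in V^*$ be a club in $\nu$ whose initial segments belong to $i^*(T)$. If $b$ meets $Y\subseteq T$, then $c$ has an initial segment in $i^*(Y)$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:dist}, $Y$ has a $\PP$-name $\dot Y$. Let $(p_0,x_0)\in\RR$ force that $\dot H,\dot c,\dot Y$ form a counterexample for $i$ and $\nu$. We may assume that for some term $x$ of $M_F$, $j_F(p_0)$ forces $x\sqsubseteq x_0$ and $x\in j_F(\dot Y)$. Let $Y_0$ be the set of terms $y\in V_\kappa$ with $p_0\Vdash y\in\dot Y$. Then $x\in j_F(Y_0)$.

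In $V$, build a run in $\RR$ of length $\omega$ from $(p_0,x_0)$, with $\eta_n=n$, together with ordinals $\zeta_n<\nu$ such that:
\begin{enumerate}
\item $(q_n,y_n)\Vdash\zeta_n\in\dot c$;
\item for $n>0$, the interval $(\zeta_{n-1},\zeta_n)$ meets $\bigcap_{m<n}C(i(r_m),\nu)^M$;
\item $\hgt i(q_n)(\beta)\geq\nu$ for all $\beta\in i(X_n\cap S)$ above $\nu$.
\end{enumerate}
We can arrange (1) and (2) since $\dot c$ is forced to be unbounded in $\nu$. We then get (3) by raising the terms of $q_n$, using Lemma \ref{lem:thin}(2).

Let $\zeta=\sup_n\zeta_n$. Since $\langle\zeta_n\rangle_{n<\omega}\in M$, we have $\zeta<\nu$. By (2), $\zeta\in C(i(r_n),\nu)^M$ for every $n$. In particular $\zeta\in i(R)$ and $\zeta\notin\bigcup_ni(X_n)$.

We claim that $\zeta\notin i(\dom p_\omega)$. Otherwise, by \eqref{eq:new} and elementarity, there are $n$ and $\beta\in i(X_n\cap S)$ with
\[
\max\{i(r_n)(\beta),\hgt i(p_{n+1})(\beta)\}<\zeta<\beta.
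\]
By (3), $\beta\leq\nu$. Also $\beta\neq\nu$, because $\nu$ is measurable in $M$. This contradicts $\zeta\in C(i(r_n),\nu)^M$.

By this claim, \eqref{eq:free} and Lemma \ref{lem:thin}(1), there is a thin $X\subseteq R\setminus\dom p_\omega$ with $\zeta\in i(X)$ and $\lambda_\omega\in j_F(X)$. Extend $p_\omega$ to $q$ by letting $q(\alpha)$, for $\alpha\in X$, name the family
\[
\{t\subseteq\alpha\mid y_{G_\alpha}\sqsubseteq t\text{ for some }y\in Y_0\cap V_\alpha\}.
\]
Since $x\in j_F(Y_0)$, the condition $j_F(q)$ accepts $x_\omega$. So $(q,x_\omega)\in\RR$, and it extends every $(q_n,y_n)$. It forces that $i(q)\in\dot H$ and that $\zeta$ is a limit point of $\dot c$. By admissibility at $\zeta$, it therefore forces that $\dot c$ has an initial segment $y_{\dot H}$ with $y\in i(Y_0)$. Such an initial segment belongs to $i^*(Y)$, contrary to the choice of $(p_0,x_0)$.
\end{proof}

Call an embedding of $V^*$ \emph{basic} if it is $j_W$ or the canonical lift of some $E\in\EE$ not of order zero. In the target of an elementary embedding of $V^*$, basic embeddings are defined in the same way from the images of the parameters.

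\begin{proposition}\label{prop:class}
Every ultrapower embedding of $V^*$ is a finite composition of internal basic embeddings.
\end{proposition}
\begin{proof}
Let $\sigma\colon V^*\to M^*$ be an ultrapower embedding. Every $\omega$-sequence of ordinals in $V^*$ lies in $V=K^{V^*}$, so by elementarity the same relation holds between $M^*$ and $K^{M^*}$. Hence $K^{M^*}$ contains all $\omega$-sequences of ordinals, and $\sigma\res V$ is a finite iteration $j_{0n}$. Each $M_m$ includes $M_n$, so it also contains these sequences. Put $H=\sigma(G)$.

We define $M_m$-generic filters $G^m\subseteq j_{0m}(\PP)$ with $j_{mn}[G^m]\subseteq H$, starting with $G^0=G$. Given $G^m$, consider $h=H_{\mu_m+1}$. It includes $G^m_{\mu_m}$. Since later critical points are inaccessibles above $\mu_m$, $h$ is $M_{m+1}$-generic and is fixed pointwise by $j_{m+1,n}$. Let $G^{m+1}$ be generated by $j_{m,m+1}[G^m]\cup h$, as in Lemma \ref{lem:lift}. At the end, $G^n=H$.

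Extending uniquely through $\TT$, we get lifts $j^*_{lm}\colon M_l^*\to M_m^*$ with $j^*_{0n}=\sigma$. If $E_m$ does not have order zero, then $j^*_{m,m+1}$ is its canonical lift over $M_m^*$.

\begin{claim}\label{claim:block}
Suppose $E_m$ has order zero, and let $c$ be the club of $H$ at coordinate $\mu_m$. Then $m$ is a top stage, and there is an earlier top stage. If $l$ is the last top stage before $m$, then $E_l=j_{0l}(F)$ and
\[
c=\bigcup\{j^*_{l+1,m}(j^*_{0l}(t))\mid t\sqsubseteq b\}.
\]
\end{claim}
\begin{proof}[Proof of the claim]
Apply Lemma \ref{lem:rigid} with $i=j_{0m}$, $i^*=j^*_{0m}\res V[G]$ and $\nu=\mu_m$. For each $f\colon\kappa\to\kappa$ in $V$, the club $c$ has a unique initial segment $c_f$ in $i^*(\mathcal A_f)$. Applying the lemma to a set $Y\subseteq\mathcal A_f$ and to $\mathcal A_f\setminus Y$, we get
\[
b_f\in j_F^*(Y)\iff c_f\in i^*(Y).
\]
If $f\leq f'$ pointwise, then the images of the restriction map $\mathcal A_{f'}\to\mathcal A_f$ send $b_{f'}$ to $b_f$ and $c_{f'}$ to $c_f$. So by Lemma \ref{lem:code}, the formula
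\[
e(j_F^*(h)(b_f))=i^*(h)(c_f)
\]
defines an elementary embedding $e\colon M_F[G^F]\to M_m[G^m]$ with $e\circ j_F^*=i^*$ on $V[G]$.

The ordinal $e(\kappa)$ lies in $i(C)$ for every club $C\subseteq\kappa$ of $V$. By Lemma \ref{lem:sky}, $e(\kappa)=\mu_l$ for a top stage $l<m$. The ordinals $\max b_f$ and $j_F(f)(\kappa)$ both form cofinal subsets of $\lambda$, so
\[
\sup_f\max c_f=\sup e[\lambda]=\sup_fi(f)(\mu_l)=\kappa_{l+1}.
\]
Thus $c$ is unbounded in $\kappa_{l+1}$, which is inaccessible in $M_m$. Admissible sets have no inaccessible limit points, so $\kappa_{l+1}=\mu_m$ and $c=\bigcup_fe(b_f)$. Since the critical points increase, $m$ is the first top stage after $l$.

Let $\kappa\leq a<\delta$, and let $D=D(j_F,a)$, which is a $p$-point. We have $\mu_l\leq e(a)<(\mu_l^{++})^{M_{l+1}}$, so $j_{l+1,m}$ fixes $e(a)$. Hence the uniform ultrafilter $D'=D(j_{l,l+1},e(a))$ of $M_l$ includes $j_{0l}[D]$. Any member of $j_{0l}(D)$ has the form $j_{0l}(h)(z)$ with $h\colon\kappa\to D$. If $A\in D$ is a pseudo-intersection of the range of $h$, this member includes a tail of $j_{0l}(A)$. Therefore $D'=j_{0l}(D)$.

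By Lemma \ref{lem:hull} in $M_l$, it follows that $e(a)=j_{0l}(a)$, and that $E_l$ and $j_{0l}(F)$ agree up to this ordinal. As $\cf(\delta)=\kappa^+$, these ordinals are cofinal in $j_{0l}(\delta)$. So $E_l$ is wide in $M_l$, and Lemma \ref{lem:F}(1) gives $E_l=j_{0l}(F)$.

Consequently $j^*_{0l}$ maps $M_F[G^F]$ into $M_{l+1}[G^{l+1}]$. The embeddings $e$ and $j^*_{l+1,m}\circ j^*_{0l}$ agree on $\delta$ and on $j_F^*[V[G]]$, so they agree on $M_F[G^F]$. This gives the formula for $c$.
\end{proof}

We now show by induction that each $j^*_{0m}$ is a composition of internal basic embeddings. The step from $m$ to $m+1$ is immediate unless $E_m$ has order zero. In that case take $l$ and $c$ as in the claim, and put
\[
\nu=\mu_m,\qquad k=j_{l+1,m},\qquad U'=j_{0,l+1}(U),\qquad W'=j^*_{0l}(W).
\]
Then $k(\nu)=\nu$ and $E_m=k(U')$. The embedding $j_{W'}$ of $M_l^*$ lifts $j_{U'}\circ j_{l,l+1}$. The generic $j_{W'}(G^l)$ restricts to $G^{l+1}$ below $\nu$, and its club at $\nu$ is $j^*_{0l}(b)$.

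The model $N'=\Ult(M_{l+1},U')$ is closed under $\nu$-sequences in $M_{l+1}$, and the extenders $E_{l+1},\dots,E_{m-1}$ have rank below $\nu$. So $k\res N'$ is the iteration of $N'$ by these extenders, and
\[
k\circ j_{U'}=j_{m,m+1}\circ k.
\]
By the claim, none of these extenders has order zero. Let $k'$ be the composition of their canonical lifts, starting from $\Ult(M_l^*,W')$. It suffices to show that $k'\circ j_{W'}=j^*_{l,m+1}$. Both maps lift $j_{l,m+1}$, so we need only show that $H'=k'(j_{W'}(G^l))$ equals $G^{m+1}$.

The lifts at stages $l,\dots,m-1$ are canonical, so $j_{lm}[G^l]$ generates $G^m$. As $H'$ includes $j_{l,m+1}[G^l]$, it includes $j_{m,m+1}[G^m]$. In particular $k'(G^{l+1})=H'_\nu=G^m$. So $k'$ and $j^*_{l+1,m}$ agree on the values under $G^{l+1}$ of terms of height below $\nu$. These values include $j^*_{0l}(t)$ for all $t\sqsubseteq b$. By the claim, the club $k'(j^*_{0l}(b))$ of $H'$ at $\nu$ is therefore $c$. Now Lemma \ref{lem:lift} gives $H'=G^{m+1}$.
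\end{proof}

The last step is the familiar comparison of finite iterations, as in \cite[\S5.3]{Gol}.

\begin{theorem}\label{thm:UA}
$V^*$ satisfies UA.
\end{theorem}
\begin{proof}
Work in $V^*$. Call a basic embedding that is an ultrapower embedding a \emph{basic ultrapower}. By Proposition \ref{prop:class} and Lemma \ref{lem:factor}, every ultrapower embedding is a finite composition of internal basic ultrapowers.

The canonical lift $j_F^*$ is not an ultrapower embedding, because all the ultrafilters $D(j_F^*,z)$ belong to its target, by \eqref{eq:gen} and Lemma \ref{lem:F}(3). So if we assign $E$ to $j_E^*$ and $F$ to $j_W$, then distinct basic ultrapowers receive distinct extenders.

Let $\sigma_0\colon V^*\to N_0$ and $\sigma_1\colon V^*\to N_1$ be distinct basic ultrapowers, with extenders $E_0$ and $E_1$. By symmetry, assume that $E_0$ has the smaller critical point, or that the critical points agree and $E_0\lhd E_1$. Then $E_0\neq F$, so $\sigma_0=j^*_{E_0}$. By Fact \ref{fact:K}(2), $E_0$ belongs to $\sigma_1(\EE)$ and does not have order zero there.

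By \eqref{eq:gen}, the canonical lifts of $E_0$ over $V^*$ and over $N_1$ have the same derived ultrafilters. Since $N_1$ is closed under $\crit(E_0)$-sequences, the second of these lifts is $\sigma_0\res N_1$, and it is a basic ultrapower of $N_1$. By elementarity, $\sigma_0(\sigma_1)$ is a basic ultrapower of $N_0$. Moreover,
\[
(\sigma_0\res N_1)\circ\sigma_1=\sigma_0(\sigma_1)\circ\sigma_0.
\]

Thus any two maps that are basic ultrapowers or identities can be completed to a commuting square by internal maps of the same kind. By elementarity, this holds in every internal iterate of $V^*$. Given two finite compositions of basic ultrapowers, fill in the rectangle that they span one square at a time. Its two far sides are the internal ultrapower embeddings required by UA.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:A}]
Form the ground model of \S4 and its extension $V^*$. GCH holds there by Lemmas \ref{lem:GCH} and \ref{lem:dist}, and UA holds by Theorem \ref{thm:UA}. The ultrafilter $W$ satisfies (1) by Theorem \ref{thm:galvin} and (2) by Proposition \ref{prop:W}. An irreducible iterated sum of $p$-points is equivalent to its first factor, and so is a $p$-point. Hence $W$ is not such a sum.
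\end{proof}

\section{Open problems}

Benhamou and Goldberg also use Dodd soundness to derive a non-Galvin cardinal from a non-Galvin ultrafilter. Our construction does not decide whether it is needed there.

\begin{question}
What is the consistency strength of UA together with a $\kappa$-complete ultrafilter over $\kappa$ that fails the Galvin property?
\end{question}

By Main Theorem \ref{main:B} and \cite{Ben}, it is at least that of a wide cardinal.

The classification in \S7 depends on the core model, which leaves the following open.

\begin{question}
Does UA together with a supercompact cardinal imply that every $\kappa$-complete ultrafilter over $\kappa$ with the Galvin property is an iterated sum of $p$-points?
\end{question}

\end{document}
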